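\documentclass[11pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\uq}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\uqt}{\widetilde{U}_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\uqb}{U_q(\mathfrak{b}_+)}

\begin{document}

\title[Factorization of Cyclic Representations]{A Short Proof of the Factorization of Cyclic Representations of $\uq$ at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weston's isomorphism $\Omega_{rs}\ot\varphi_{c_0}\simeq\rho_r\ot\brho_s$ of representations of the Borel subalgebra of $\uq$ at $q^N=1$. The two sides are given by the same formulas, except that an operator $B$ on one side is replaced by an operator $C$ on the other. The cyclic sum $\sum_{n}C^nB^{-n}$ is then an intertwiner. It equals Weston's operator, and it is inverted in one line. We also reduce the three short exact sequences behind his TQ relations to a single one.
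\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The chiral Potts model has been understood as a descendant of the six-vertex model since the work of Bazhanov and Stroganov \cite{BS90}. In the formulation of Date, Jimbo, Miki and Miwa \cite{DJMM91}, its Boltzmann weights come from intertwiners of $N$-dimensional cyclic representations $\Omega_{rs}$ of $\uq$ at $q^N=1$, labelled by two points of an algebraic curve.

For generic $q$, Baxter's Q-operators come from q-oscillator representations of a Borel subalgebra \cite{BLZ97}. The relation between a tensor product of two such representations and a Verma module explains why a transfer matrix splits into two Q-operators (see \cite{KT14}). Weston \cite{Wes24} found the cyclic counterpart of this relation. He introduced $N$-dimensional representations $\rho_r$, $\brho_s$, $\varphi_c$ of the Borel subalgebra $\uqb$, and his main theorem states that
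\begin{equation}\label{eq:intro}
\cO(\chi)=\sum_{n=0}^{N-1}q^{-n^2}\chi^n\;:\;\Omega_{rs}\ot\varphi_{c_0}\longrightarrow\rho_r\ot\brho_s
\end{equation}
is an isomorphism, where $\chi$ is a certain operator of order $N$.

The only earlier proof known to us is that of \cite{Wes24}. There, $\cO$ is introduced as the solution of a q-difference equation, and the intertwining relations for $e_0$ and $e_1$ are each reduced to this equation. Invertibility is proved in an appendix. It uses the spectrum of a circulant matrix, the evaluation of a Gauss sum by the Landsberg--Schaar identity, and a recursion for the remaining eigenvalues.

\subsection{Main Results}
Theorem \ref{thm:factor} is the full statement (\ref{eq:intro}), that is \cite[Theorem 3.3]{Wes24}, together with a closed formula for the inverse. The proof rests on the observation that the two representations differ only by the replacement of one operator $B$ by another operator $C$, and that
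\[
\cO(\chi)=\sum_{n\in\Z/N\Z}C^nB^{-n}.
\]
The intertwining property is thus a shift of the summation index. Invertibility needs only the sum of a geometric series.

For completeness we also prove the other theorem of \cite{Wes24}, which gives three short exact sequences. We show in the proof of Theorem \ref{thm:fusion} that two of them are specializations of the third. The proof of Theorem \ref{thm:factor} does not depend on this.

\subsection{Goals and Motivation}
Our aim is a proof that produces the intertwiner from the representations, so that it need not be known in advance. The tools are old. Averaging a linear map over a finite group to obtain an intertwiner is the device of Maschke and Schur \cite[\S 2.2]{Ser77}, and it is standard for finite Heisenberg groups \cite{GH09}. Sums of the form (\ref{eq:intro}) are the Gaussian braid operators of Goldschmidt and Jones \cite{GJ89,Jon89}. Their conjugation action on a quantum torus, and the classical calculation by which we invert them, can be found in \cite[Section 3]{GR14}. What we add is the common form (\ref{eq:common}) of the two representations and the recognition of Weston's intertwiner as the resulting average. No result of these works is assumed in the proofs.

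\subsection{Summary of Notation}
Throughout, $N\geq3$ is odd, $q$ is any primitive $N$th root of unity, and $\Z_N=\Z/N\Z$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|}
\hline
{\bf Notation}&{\bf Description}&{\bf Section}\\
\hline\hline
$X,Z$& operators on $W=\C^N$ with $ZX=qXZ$&\ref{sec:Omega}\\ \hline
$\Omega_{rs}$& chiral Potts representation on $W$&\ref{sec:Omega}\\ \hline
$\rho_r,\ \brho_s,\ \varphi_c$& representations of $\uqb$ on $W$&\ref{sec:Borel}\\ \hline
$\chi,\ A,\ B,\ C,\ K$& monomials in $X,Z$ acting on $W\ot W$&\ref{sec:factor}\\ \hline
$\pi_z$& evaluation representation on $\C^2$&\ref{sec:fusion}\\ \hline
\end{tabular}
\end{center}

\section{Cyclic Representations of $\uqt$ and $\uqb$}
This section contains only definitions, in the conventions of \cite{Wes24}. The algebra $\uqt$ is obtained from $\uq$, with its usual generators $e_i,f_i,t_i^{\pm1}$ ($i=0,1$), by adjoining central elements $z_0,z_1$. We work with the subalgebra $\uqb$ generated by $e_i,t_i^{\pm1},z_i$, which acts on tensor products through
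\begin{equation}\label{eq:coprod}
\Delta(e_i)=e_i\ot\id+z_it_i\ot e_i,\qquad\Delta(t_i)=t_i\ot t_i,\qquad\Delta(z_i)=z_i\ot z_i.
\end{equation}
In every representation below, $t_0$ and $z_0$ act as the inverses of $t_1$ and $z_1$, so we do not list them.

\subsection{The Representations $\Omega_{rs}$}\label{sec:Omega}
Fix operators $X,Z$ on $W=\C^N$ with
\[
ZX=qXZ,\qquad X^N=Z^N=\id.
\]
Fix also $\kappa_0,\kappa_1\in\C^\times$ and put $\nu_i=\kappa_i/(q-q^{-1})$. For $k^2+k'^2=1$, the chiral Potts curve $\cC_k\subset(\C^\times)^3$ has equations
\[
x^N+y^N=k(1+x^Ny^N),\qquad\mu^N=\frac{k'}{1-kx^N}=\frac{1-ky^N}{k'}.
\]
Given points $r=(x_r,y_r,\mu_r)$ and $s=(x_s,y_s,\mu_s)$ of $\cC_k$, let $c_0$ be either square root of $q^2x_rx_s/(y_ry_s)$, and write $\lambda=\mu_r\mu_s$. The restriction to $\uqb$ of the $\uqt$ representation $\Omega_{rs}$ of \cite{DJMM91} is
\begin{equation}\label{eq:Omega}
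\begin{aligned}
e_0&\mapsto\nu_0\big(y_s(\lambda Z^2X)^{-1}-x_rX^{-1}\big),&\qquad t_1&\mapsto c_0\lambda Z^2,\\
e_1&\mapsto\nu_1\big(x_s\lambda Z^2X-y_rX\big),& z_1&\mapsto c_0^{-1}.
\end{aligned}
\end{equation}
(The coefficient of $Z^{-2}$ in $\Omega_{rs}(t_0)$ is written in \cite{Wes24} as $c_0y_ry_s/(q^2x_rx_s\lambda)$. This equals $(c_0\lambda)^{-1}$.)

\subsection{The Representations $\rho_r$, $\brho_s$ and $\varphi_c$}\label{sec:Borel}
For $r,s\in\cC_k$ and $c\in\C^\times$, Weston's three representations of $\uqb$ on $W$ are
\begin{equation}\label{eq:Borel}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
&e_0&e_1&t_1&z_1\\ \hline
\rho_r&-\nu_0x_rX^{-1}&-\nu_1y_rX&q\mu_rZ^2&1\\
\brho_s&\nu_0y_s(\mu_sX)^{-1}&\nu_1x_s\mu_sX&\mu_sZ^2&1\\
\varphi_c&0&0&qc^{-1}Z^2&c
\end{array}
\end{equation}
In each row the images of $e_0$ and $e_1$ commute, which gives the q-Serre relations. The relations between $t_i$ and $e_j$ come from $ZX=qXZ$.

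\section{Factorization and Fusion}

\subsection{Factorization}\label{sec:factor}

\begin{thrm}\label{thm:factor}
Let $\chi=X^{-1}\ot X$ and $\cO(\chi)=\sum_{n\in\Z_N}q^{-n^2}\chi^n$. Then
\[
\cO(\chi):\Omega_{rs}\ot\varphi_{c_0}\longrightarrow\rho_r\ot\brho_s
\]
is a $\uqb$ isomorphism, with inverse $\frac1N\sum_{m\in\Z_N}q^{m^2}\chi^{-m}$.
\end{thrm}

\begin{proof}
Put $A=X\ot\id$ and $K=Z^2\ot Z^2$. By (\ref{eq:coprod})--(\ref{eq:Borel}), both representations have the form
\begin{equation}\label{eq:common}
e_0\mapsto\nu_0\big(y_s(\lambda Y)^{-1}-x_rA^{-1}\big),\quad
e_1\mapsto\nu_1\big(x_s\lambda Y-y_rA\big),\quad
t_1\mapsto q\lambda K,\quad z_1\mapsto1,
\end{equation}
where $Y$ is $B=Z^2X\ot\id$ for $\Omega_{rs}\ot\varphi_{c_0}$, and $Y$ is $C=qZ^2\ot X$ for $\rho_r\ot\brho_s$. Since $\chi$ commutes with $A$ and $K$, it is enough to show that $\cO(\chi)$ conjugates $B$ into $C$.

We have $C=qB\chi$ and $B\chi B^{-1}=q^{-2}\chi$. Hence $C\chi^nB^{-1}=q^{-2n-1}\chi^{n+1}$, and so $C^nB^{-n}=q^{-n^2}\chi^n$, which depends only on $n$ modulo $N$. Therefore
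\begin{equation}\label{eq:average}
\cO(\chi)=\sum_{n\in\Z_N}C^nB^{-n},
\end{equation}
and the shift $n\mapsto n+1$ gives $C\,\cO(\chi)=\cO(\chi)B$. Finally, putting $n=m+j$,
\begin{equation}\label{eq:inverse}
\cO(\chi)\sum_{m\in\Z_N}q^{m^2}\chi^{-m}=\sum_{j\in\Z_N}q^{-j^2}\chi^j\sum_{m\in\Z_N}q^{-2jm}=N\,\id,
\end{equation}
because $q^2$ is a primitive $N$th root of unity, so that the inner sum vanishes for $j\neq0$.
\end{proof}

\begin{rmk}
The proof uses neither the equations of $\cC_k$ nor the dimension of $W$, and the parity of $N$ enters only in (\ref{eq:inverse}). As only the images of generators are compared, it does not even use the fact that (\ref{eq:Omega}) satisfies the q-Serre relations. That fact follows, because $\cO(\chi)$ conjugates $\Omega_{rs}(e_i)\ot\id$ into the action of $e_i$ on $\rho_r\ot\brho_s$.
\end{rmk}

\subsection{Fusion}\label{sec:fusion}
We turn to \cite[Theorem 3.8]{Wes24}. For $z\in\C^\times$, the evaluation representation $\pi_z$ on $\C^2$ is
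\[
e_0\mapsto\begin{pmatrix}0&0\\z&0\end{pmatrix},\qquad
e_1\mapsto\begin{pmatrix}0&z\\0&0\end{pmatrix},\qquad
t_1\mapsto\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix},\qquad z_1\mapsto1.
\]
We identify $W\ot\C^2$ with $W\oplus W$, and write $sq^{\pm1}=(x_sq^{\pm1},y_sq^{\pm1},\mu_sq^{\pm1})$. This shift preserves $\cC_k$ and $c_0^2$, and we keep the same $c_0$.

\begin{thrm}\label{thm:fusion}
Let $z_s^2=\kappa_0\kappa_1x_sy_s$, and set $d_s=\kappa_0y_s/(qz_s)$, $\bar c_s=q^2d_s$ and $c_s=-q^2\kappa_0x_s\mu_s/z_s$. The sequences
\begin{align*}
(i)&\qquad0\longrightarrow\rho_{sq}\xrightarrow{\ \iota_s\ }\rho_s\ot\pi_{z_s}\xrightarrow{\ \tau_s\ }\rho_{sq^{-1}}\longrightarrow0,\\
(ii)&\qquad0\longrightarrow\brho_{sq}\xrightarrow{\ \bar\iota_s\ }\brho_s\ot\pi_{z_s}\xrightarrow{\ \bar\tau_s\ }\brho_{sq^{-1}}\longrightarrow0,\\
(iii)&\qquad0\longrightarrow\Omega_{r,sq}\xrightarrow{\ \bar I_s\ }\Omega_{rs}\ot\pi_{z_s}\xrightarrow{\ \bar T_s\ }\Omega_{r,sq^{-1}}\longrightarrow0
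\end{align*}
are exact sequences of $\uqb$ representations, where
\begin{align*}
\iota_s&=\begin{pmatrix}c_sZ\\XZ^{-1}\end{pmatrix},&
\bar\iota_s&=\begin{pmatrix}\bar c_s\\XZ^{-2}\end{pmatrix},&
\bar I_s&=\begin{pmatrix}d_s\\X\end{pmatrix},\\
\tau_s&=(-qc_s^{-1}XZ^{-1},\,Z),&
\bar\tau_s&=(-\bar c_s^{\,-1}XZ^{-2},\,1),&
\bar T_s&=(-X,\,d_s).
\end{align*}
\end{thrm}

\begin{proof}
(iii) As $d_s\neq0$, the sequence of vector spaces is exact. Put $H=\lambda Z^2$, $E_i=\Omega_{rs}(e_i)$ and $E_1^\pm=\Omega_{r,sq^{\pm1}}(e_1)$. The shift $s\mapsto sq^{\pm1}$ fixes the images of $e_0$ and $z_1$, and multiplies that of $t_1$ by $q^{\pm1}$. On the middle term, $z_1$ acts as $c_0^{-1}$, while $e_0,e_1,t_1$ act as
\[
\begin{pmatrix}E_0&0\\z_sH^{-1}&E_0\end{pmatrix},\qquad
\begin{pmatrix}E_1&z_sH\\0&E_1\end{pmatrix},\qquad
c_0\begin{pmatrix}qH&0\\0&q^{-1}H\end{pmatrix}.
\]
So $\bar I_s$ and $\bar T_s$ are intertwiners provided that $HX=q^2XH$, which is clear, and
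\begin{gather*}
XE_0-E_0X=z_sd_sH^{-1},\qquad E_1X=XE_1^+,\qquad E_1^-X=XE_1,\\
d_s(E_1^+-E_1)=z_sHX,\qquad d_s(E_1-E_1^-)=z_sXH.
\end{gather*}
These follow from $E_0=\nu_0X^{-1}(y_sH^{-1}-x_r)$, $E_1=\nu_1(x_sH-y_r)X$ and $E_1^\pm=\nu_1(q^{\pm2}x_sH-y_r)X$, since $z_sd_s=q^{-1}\kappa_0y_s$ and $z_s/d_s=q\kappa_1x_s$. The calculation is valid for any invertible $X,Z$ with $ZX=qXZ$, any $x_r,y_r\in\C$, and any non-zero $x_s,y_s,\mu_s,\mu_r,c_0$.

(ii) In (iii), take $x_r=y_r=0$ and $\mu_r=c_0=1$, and replace $X$ by $Z^{-2}X=q^{-2}XZ^{-2}$. Then (\ref{eq:Omega}) becomes $\brho_s$, and $\bar I_s,\bar T_s$ become $q^{-2}\bar\iota_s,\ d_s\bar\tau_s$. This proves (ii) for every $s\in(\C^\times)^3$.

(i) Apply (ii) at $p=(-y_s/(q\mu_s),\,-q\mu_sx_s,\,q\mu_s)$ with $z_p=z_s$, so that $\bar c_p=c_s$. By (\ref{eq:Borel}) we have $\brho_p=\rho_s$ and $\brho_{pq^{\pm1}}=Z^{\pm1}\rho_{sq^{\pm1}}Z^{\mp1}$. We obtain (i), with maps $\bar\iota_pZ=\iota_s$ and $Z\bar\tau_p=\tau_s$.
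\end{proof}

\section{Discussion}
Each step in the original proof of Theorem \ref{thm:factor} has been shortened or removed. The separate verifications for $e_0$ and $e_1$ are absorbed in the common form (\ref{eq:common}). The q-difference equation is no longer an input, since the coefficients $q^{-n^2}$ are produced by the average (\ref{eq:average}). The circulant matrix, the Landsberg--Schaar identity and the eigenvalue recursion of \cite[Appendix A.1]{Wes24} are replaced by (\ref{eq:inverse}). This line also makes explicit the coefficients of the inverse, which are described there as a column of an inverse matrix.

One can see directly why the value of the Gauss sum is irrelevant. Choose a basis $v_a$ ($a\in\Z_N$) of $W$ with $Xv_a=q^{-2a}v_a$. Completing the square gives
\[
\cO(\chi)\,v_a\ot v_b=\Big(\sum_{n\in\Z_N}q^{-n^2}\Big)\,q^{(a-b)^2}\,v_a\ot v_b.
\]
The Gauss sum is thus an overall scalar, and factorization is a rescaling of basis vectors.

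Our description also makes it easy to carry operators from one side of the isomorphism to the other. For example, the chiral Potts weights $\overline W_{rs}(n)$ enter \cite[Proposition 3.7]{Wes24} through $\mathfrak T_{rs}=\cO(\chi)(T_{rs}\ot\id)\cO(\chi)^{-1}$, where $T_{rs}=\sum_n\overline W_{rs}(n)Z^{2n}$. Conjugation by $\cO(\chi)$ sends $Z^2\ot\id=BA^{-1}$ to $CA^{-1}$, so this operator has the closed form
\[
\mathfrak T_{rs}=\sum_{n=0}^{N-1}\overline W_{rs}(n)\,\big(qZ^2X^{-1}\ot X\big)^n.
\]

\end{document}
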